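\documentclass[10pt]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\MR}{\mathcal{M}_{\mathbb{R}_+}^\times}
\newcommand{\MT}{\mathcal{M}_{\mathbb{T}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{On the number of components in the support of multiplicative free convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For probability measures on the positive half-line or on the unit circle, we prove that the number of components in the support of $\nu\boxtimes\mu^{\boxtimes t}$ is a non-increasing function of $t>1$ for every initial distribution $\nu$. The case $\nu=\delta_1$ is a theorem of Huang and Zhong. We determine how much this number can grow as $t$ leaves $1$. We also find the largest possible number of components for the free convolution of $k$ measures whose supports have $n_1\geq\cdots\geq n_k$ components. It is $n_1(n_2+\cdots+n_k-k+2)$, which is $n_1n_2$ for two measures. The same results hold for additive free convolution, where the earlier bound for two measures was $2n_1n_2-1$. No regularity or boundedness is assumed.
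\end{abstract}

\maketitle

\section{Introduction}

Let $\MR$ be the set of Borel probability measures on $\R_+=[0,\infty)$ other than $\delta_0$, and let $\MT$ be the set of Borel probability measures on the unit circle $\T$. Both sets are closed under the multiplicative free convolution $\boxtimes$. Belinschi and Bercovici \cite{BB05} constructed the powers $\mu^{\boxtimes t}$, $t\geq1$, for every $\mu\in\MR$ and for every $\mu$ in a subclass $\MT^\times$ of $\MT$ (see Section 2). We write $n(\mu)\in\{1,2,\dots,\infty\}$ for the number of components of $\supp\mu$.

Subordination functions have been used to show that $n$ is monotone along several flows. Biane \cite{Bi97} did this for additive convolution with semicircular laws, and Zhong \cite{Zh} for the multiplicative free Brownian motions. Huang \cite{Hu} treated the powers $\mu^{\boxplus t}$. Huang and Zhong \cite{HZ} proved that $n(\mu^{\boxtimes t})$ is non-increasing for $t>1$, on $\R_+$ and on $\T$. Later, Deng and Zhong \cite{DZ} showed that the support of $\mu^{\boxtimes t}$ on $\R_+$ moves continuously. Huang and Wang \cite{HW} described the support of an additive free L\'evy process with an arbitrary initial law, and gave conditions for it to have finitely many components.

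A second line of work bounds $n$ in terms of the factors. For densities of Jacobi type, Bao, Erd\H{o}s and Schnelli \cite{BES} and Ji \cite{Ji} proved that $\boxplus$ on $\R$ and $\boxtimes$ on $\R_+$ preserve connected supports. For such densities Moreillon and Schnelli \cite{MS} obtained $n(\mu\boxplus\nu)\leq2n(\mu)n(\nu)-1$, and also a bound for $\mu^{\boxplus t}$ that does not depend on $t$. Belinschi, Bercovici and Ho \cite{BBH} extended the connectedness results to all measures, and the bound $2n(\mu)n(\nu)-1$ to all compactly supported measures. They raised the problem of finding better bounds, and noted that the optimal bound for classical convolution is $n(\mu)n(\nu)$.

In this paper we extend the theorem of \cite{HZ} to every initial distribution, and we find the optimal bounds. Put $\rho_t=\nu\boxtimes\mu^{\boxtimes t}$, where $\nu$ is arbitrary. We prove that
\begin{equation}\label{I1}
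n(\rho_t)\leq n(\rho_s),\qquad 1<s<t.
\end{equation}
More precisely, each gap of $\rho_t$ is matched with its own gap of $\rho_s$, which is at least as long. On $\T$ this also holds for $s=1$. On $\R_+$ it can fail for $s=1$, and we show that
\begin{equation}\label{I2}
n(\rho_t)\leq n(\rho_1)+\min\left\{n(\mu),\left\lceil\frac1{t-1}\right\rceil\right\}-1,\qquad t>1.
\end{equation}
Equality occurs for every $t>1$ and every finite value of $n(\mu)$. Finally, if $k\geq2$ and the numbers $n_j=n(\mu_j)$ are finite, with $n_1$ the largest, then
\begin{equation}\label{I3}
n(\mu_1\boxtimes\cdots\boxtimes\mu_k)\leq N(n_1,\dots,n_k):=n_1\Big(1+\sum_{j=2}^k(n_j-1)\Big).
\end{equation}
Equality occurs for all $n_1,\dots,n_k$, on $\R_+$ and on $\T$. For two factors, \eqref{I3} is the classical bound $n_1n_2$. For more factors the two theories differ: $k$ measures with two components each give at most $2k$ components, against $2^k$ classically. The results for $\R_+$ hold equally for $\boxplus$ on $\R$.

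The proofs label each gap by the mass on one side of it, and compute the label from an identity for logarithmic potentials. For large real arguments, identities of this kind appear in Arizmendi and Johnston \cite{AJ}. The idea of reading gap labels from the imaginary part of such an identity is used by Banks, Breuer, Garza-Vargas, Seelig and Simon \cite{BBGSS} for Jacobi matrices on trees. For three or more factors we also compare the cyclic orders in which the subordination functions place the gaps. This leads to a counting problem, which we solve with a theorem of Gallai \cite{Ga}.

Section 2 collects the known results that we need and proves the counting lemmas. Sections 3 and 4 treat the half-line and the circle, and Section 5 treats additive convolution.

\section{Preliminary}

Let $\C^+$ be the upper half-plane, $\D$ the unit disc and $\Omega=\C\setminus\R_+$. For $\mu\in\MR$ and $z\in\Omega$, or for $\mu\in\MT$ and $z\in\D$, put
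\[\psi_\mu(z)=\int\frac{z\xi}{1-z\xi}\,d\mu(\xi),\qquad \eta_\mu=\frac{\psi_\mu}{1+\psi_\mu},\qquad h_\mu(z)=\frac{\eta_\mu(z)}z.\]
We also use the harmonic function
\[v_\mu(z)=-\frac1\pi\int\operatorname{Arg}(1-z\xi)\,d\mu(\xi),\]
where $\operatorname{Arg}$ is the principal argument. The function $\pi v_\mu$ is the imaginary part of a primitive of $\psi_\mu(z)/z$.

\subsection{Multiplicative Free Convolution on $\R_+$}

On $\Omega$ we take $\arg z=\Im\log z\in(0,2\pi)$. Call an analytic map $\omega:\Omega\to\Omega$ \emph{admissible} if $\omega(\bar z)=\overline{\omega(z)}$, $\omega(0-)=0$, and $\arg z\leq\arg\omega(z)<\pi$ for $z\in\C^+$. Each $\eta_\mu$ is admissible and increases on $(-\infty,0)$. Hence $\Sigma_\mu(w)=\eta_\mu^{-1}(w)/w$ is defined for $w<0$ near $0$. The next theorem collects results of \cite{BV93,Bi98,BB05,BB07}. Part (3) is the global inversion theorem of \cite{BB05}, in the form recalled in \cite[Section 2]{HZ}.

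\begin{thm}\label{known}
Let $\nu,\mu\in\MR$ and $t\geq1$.
\begin{enumerate}[\quad$(1)$]
\item We have $\Sigma_{\nu\boxtimes\mu}=\Sigma_\nu\Sigma_\mu$. There is a unique $\mu^{\boxtimes t}\in\MR$ with $\Sigma_{\mu^{\boxtimes t}}=\Sigma_\mu^t$.
\item There are admissible maps $\alpha,\gamma,\omega_t$ such that $\eta_{\nu\boxtimes\mu}=\eta_\nu\circ\alpha=\eta_\mu\circ\gamma$ and $\eta_{\mu^{\boxtimes t}}=\eta_\mu\circ\omega_t$.
\item If $b\in\C^+$ and $L=t\log b-(t-1)\log\eta_\mu(b)$ has positive imaginary part, then $\omega_t(e^L)=b$.
\end{enumerate}
\end{thm}

\subsection{Multiplicative Free Convolution on $\T$}

The functions $\eta_\mu$, $\mu\in\MT$, are exactly the analytic self-maps of $\D$ that fix $0$. Thus $|h_\mu|\leq1$, and $h_\mu(0)$ is the first moment of $\mu$. If it is nonzero, then $\Sigma_\mu(w)=\eta_\mu^{-1}(w)/w$ is defined near $0$. We have $\Sigma_{\nu\boxtimes\mu}=\Sigma_\nu\Sigma_\mu$ when both factors are defined, and $\boxtimes$ is weakly continuous \cite{BV92}.

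The class $\MT^\times$ consists of those $\mu$ for which $h_\mu$ has no zeros. For such $\mu$ we fix a branch of $\log h_\mu$ and use it for all real powers of $h_\mu$. By \cite{BB05}, for each $t\geq1$ there is a measure $\mu^{\boxtimes t}$ with $\Sigma_{\mu^{\boxtimes t}}(w)=h_\mu(\eta_\mu^{-1}(w))^{-t}$ near $0$. We put $P_\mu=[1,\infty)$ if $\mu\in\MT^\times$, and $P_\mu=\{1,2,\dots\}$ otherwise. Then $\mu^{\boxtimes t}$ is defined for all $t\in P_\mu$.

\subsection{Regular Boundary Points}

Let $U$ be $\C^+$ or $\D$, viewed as a disc on the Riemann sphere. An analytic map $f:U\to U$ is \emph{regular} at $x\in\partial U$ if it continues meromorphically to a neighborhood of $x$ and maps a boundary arc around $x$ into $\partial U$. Since $f(U)\subset U$, it is then conformal at $x$ and preserves the orientation of $\partial U$. In particular, its boundary zeros and poles are simple. If $f$ is regular at $x$ and $x'$, and the points and their images are finite, then Julia's lemma gives
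\begin{equation}\label{julia}
|f(x)-f(x')|^2\leq|f'(x)f'(x')|\,|x-x'|^2.
\end{equation}

\begin{lem}\label{regular}
Let $g,\omega$ be analytic self-maps of $U$. If $f=g\circ\omega$ is regular at $x$, then $\omega$ is regular at $x$ and $g$ is regular at $\omega(x)$.
\end{lem}

\begin{proof}
After M\"obius transformations we may assume that $U=\D$ and $g(0)=0$. Then $|f|\leq|\omega|<1$, so $|\omega|$ tends to $1$ at every point of an arc around $x$. By the reflection principle, $\omega$ is regular at $x$. Near $\omega(x)$ we have $g=f\circ\omega^{-1}$.
\end{proof}

\subsection{Two Counting Lemmas}

We regard the function $N$ of \eqref{I3} as a symmetric function of $k\geq2$ positive integers. Lowering $n_i\geq2$ by one lowers $N$ by at least $\max_{j\neq i}n_j$. Indeed, the loss is $\max_jn_j$ unless $n_i$ is the unique maximum, in which case it is $1+\sum_{j\neq i}(n_j-1)$.

Consider a finite sequence of points of $\mathbb Z^k$. If the term $x$ precedes the term $y$, give the pair $\{x,y\}$ the color $j$ whenever $x(j)>y(j)$. Give it the color $0$ if there is no such $j$. Call the sequence \emph{good} if each pair receives only one color and no triangle has three different colors.

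We use Gallai's theorem \cite{Ga} (see also \cite{GS}) in the following form: if an edge-colored complete graph has no three-colored triangle, then at most two colors form connected spanning subgraphs. Blocks like those in the next proof were used for inversion sets of permutations by Katth\"an \cite{Ka}.

\begin{lem}\label{good}
If the $j$th coordinate of a good sequence takes at most $n_j$ values for each $j$, then the sequence has at most $N(n_1,\dots,n_k)$ distinct terms.
\end{lem}

\begin{proof}
We use induction on $\sum n_j$. We may assume that the terms are distinct, that there are at least two, and that coordinate $j$ takes exactly $n_j$ values. Say that consecutive values $p<p'$ of a coordinate form a \emph{clean step} if all terms with value $p$ precede all terms with value $p'$.

Suppose first that coordinate $i$ has a clean step. Replacing $p'$ by $p$ changes no color and lowers $n_i$ by one. It identifies the twins $x,x'$, by which we mean terms that differ only in coordinate $i$, where they equal $p$ and $p'$. By induction it suffices to show that there are at most $\max_{j\neq i}n_j$ pairs of twins.

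Let $x,x'$ and $y,y'$ be two such pairs, with $x$ before $y$. Both $x$ and $y$ precede both $x'$ and $y'$. Since $\{x,y'\}$ and $\{y,x'\}$ have one color each, $x$ exceeds $y$ in at most one coordinate $j$, and $y$ exceeds $x$ in at most one coordinate $j'$. If both existed, the triangle $x,y,x'$ would have the colors $j,j',0$. So $x$ and $y$ differ in exactly one coordinate. Points that pairwise differ in exactly one coordinate lie on a line parallel to an axis, and the required bound follows.

It remains to show that some good rearrangement of the sequence has a clean step. Suppose not, and take a good rearrangement with the fewest pairs of nonzero color. There is at least one such pair, since otherwise every step is clean. Call a set $C$ of consecutive terms a \emph{block} if each term outside $C$ is joined to all of $C$ in a single color. We first note:
\begin{itemize}
\item[$(*)$] If a color $l\geq1$ does not occur in a block $C$ of a good rearrangement, then coordinate $l$ is constant on $C$.
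\end{itemize}
Otherwise let $p<p'$ be consecutive among its values on $C$. A term before $C$ whose value exceeds $p$ is joined to all of $C$ in color $l$, so its value exceeds $p'$. Similarly, a term after $C$ with value less than $p'$ has value less than $p$. Hence $p<p'$ is a clean step, which proves $(*)$.

Choose a minimal block $C$ containing a pair of nonzero color. For $l\geq1$, each component $K$ of the graph of color $l$ on $C$ is a block. Its terms are consecutive, because a term between the ends of an $l$-edge is joined to one of them in color $l$. A term of $C\setminus K$ is joined to the two ends of an $l$-edge of $K$ in colors other than $l$, hence in the same color.

By minimality, every nonzero color occurring in $C$ is therefore connected on $C$. By Gallai's theorem, these colors lie in a set $\{i,j\}$ of two nonzero colors. By $(*)$, all other coordinates are constant on $C$. Rearrange $C$ in the lexicographic order of $(x(i),x(j))$. Then $C$ is still a block and contains only the colors $0$ and $j$, so the new sequence is good. By $(*)$, coordinate $i$ is constant on $C$. Thus only the color $0$ now occurs in $C$. This contradicts the choice of the rearrangement.
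\end{proof}

Let $f$ be an injective map from a set into an oriented circle. For a given ordered triple in the set, we write $o(f)=\pm1$ for the orientation of its image.

\begin{lem}\label{cyclic}
Let $z,\omega_1,\dots,\omega_k$ be injective maps from a finite linearly ordered set $X$ into an oriented circle. Assume the following.
\begin{enumerate}[\quad$(1)$]
\item For every increasing triple, $1-o(z)=\sum_j(1-o(\omega_j))$.
\item The set $\omega_j(X)$ is covered by $n_j$ disjoint arcs, and $\omega_j$ is increasing on the preimage of each of them.
\item Any two points of $X$ are sent into different arcs by some $\omega_j$.
\end{enumerate}
Then $|X|\leq N(n_1,\dots,n_k)$.
\end{lem}

\begin{proof}
Let $x_1=\min X$. Number the arcs for $\omega_j$ in the positive direction, starting with the one that contains $\omega_j(x_1)$. Let $\tau_j(x)$ be the number of the arc containing $\omega_j(x)$. By (3), the points $(\tau_1(x),\dots,\tau_k(x))$, $x\in X$, are distinct. We show that they form a good sequence.

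By (2), a triple $x_1<x<y$ has $o(\omega_j)=-1$ exactly when $\tau_j(x)>\tau_j(y)$. Order $z(X)$ in the positive direction, starting at $z(x_1)$. By (1), a pair $x<y$ has only one color, and this color is nonzero exactly when $z$ reverses the pair. This is also true when $x=x_1$.

Now let $x<y<u$. If $\{x,u\}$ has color $j\geq1$, then so has $\{x,y\}$ or $\{y,u\}$. If it has color $0$, then $z$ cannot reverse both of these pairs, so one of them has color $0$. Hence the sequence is good, and Lemma \ref{good} applies.
\end{proof}

\section{Support of the measure $\nu\boxtimes\mu^{\boxtimes t}$ on $\R_+$}

For $\mu\in\MR$, let
\[D_\mu=(-\infty,0)\cup\{x>0:1/x\notin\supp\mu\}.\]
By Stieltjes inversion, a nonzero real $x$ lies in $D_\mu$ if and only if $\eta_\mu$ is regular at $x$ and $\eta_\mu(x)\neq1$. The boundary value of $v_\mu|\C^+$ at $x\in D_\mu$ is the \emph{label}
\[m_\mu(x)=\mu(\{\xi:x\xi>1\}).\]
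Two positive points of $D_\mu$ lie in the same component if and only if their labels agree. We call a component of $D_\mu$ a \emph{gap} of $\mu$ if its label lies in $(0,1)$. The gaps are the reciprocals of the bounded components of $\R\setminus\supp\mu$. Thus $n(\mu)$ is one more than the number of gaps, and it equals the number of labels modulo $1$. The \emph{length} of a gap $(x,y)$ is $\log(y/x)$.

If an admissible map $\omega$ is regular at $x>0$ and $0<\omega(x)<\infty$, then $\arg\omega(z)\geq\arg z$ gives $x\omega'(x)\geq\omega(x)$. In particular,
\[\theta_\mu(x):=\frac{\eta_\mu(x)}{x\eta_\mu'(x)}\in(0,1]\qquad\text{if }x\in D_\mu\text{ and }0<\eta_\mu(x)<\infty.\]

Fix $\nu,\mu\in\MR$, and write $\rho_t=\nu\boxtimes\mu^{\boxtimes t}$ and $\eta_t=\eta_{\rho_t}$ for $t\geq1$. Theorem \ref{known} gives admissible maps $\alpha_t,\beta_t$ with
\[\eta_t=\eta_\nu\circ\alpha_t=\eta_\mu\circ\beta_t.\]

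\begin{prop}\label{subR}
On $\Omega$ we have
\begin{align}
\log z&=\log\alpha_t+t(\log\beta_t-\log\eta_t),\label{logrel}\\
v_{\rho_t}&=v_\nu\circ\alpha_t+t(v_\mu\circ\beta_t-v_{\delta_1}\circ\eta_t).\label{pot}
\end{align}
For $1\leq s<t$, the admissible map $\omega_{s,t}=\exp[\frac st\log z+(1-\frac st)\log\alpha_t]$ satisfies
\begin{equation}\label{flow}
(\eta_t,\alpha_t,\beta_t)=(\eta_s,\alpha_s,\beta_s)\circ\omega_{s,t}.
\end{equation}
\end{prop}

\begin{proof}
Let $z<0$ be near $0$ and put $w=\eta_t(z)$. Then $\alpha_t(z)=w\Sigma_\nu(w)$, $\beta_t(z)=w\Sigma_\mu(w)$ and $z=w\Sigma_\nu(w)\Sigma_\mu(w)^t$. Hence $\omega_{s,t}(z)=w\Sigma_\nu(w)\Sigma_\mu(w)^s=\eta_s^{-1}(w)$. This gives \eqref{logrel} and \eqref{flow} for such $z$, and then on $\Omega$ by analytic continuation.

Differentiate \eqref{logrel} and multiply by $\psi_{\rho_t}=\psi_\nu\circ\alpha_t=\psi_\mu\circ\beta_t=\psi_{\delta_1}\circ\eta_t$. We find that the two sides of \eqref{pot} differ by a constant. Both vanish on $(-\infty,0)$.
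\end{proof}

By Lemma \ref{regular}, the maps $\eta_t,\alpha_t,\beta_t$ are regular on $D_{\rho_t}$. Call $x\in D_{\rho_t}$ \emph{generic} if none of them has a zero or a pole at $x$. The remaining points are isolated. At a generic point, Lemma \ref{regular} gives $\alpha_t(x)\in D_\nu$ and $\beta_t(x)\in D_\mu$, and \eqref{pot} becomes
\begin{equation}\label{label}
m_{\rho_t}(x)=m_\nu(\alpha_t(x))+t[m_\mu(\beta_t(x))-e(x)],
\end{equation}
where $e(x)=1$ if $\eta_t(x)>1$ and $e(x)=0$ otherwise. If $\eta_t(x)>0$ as well, then differentiating \eqref{logrel} gives
\begin{equation}\label{theta}
\theta_{\rho_t}(x)=\theta_\nu(\alpha_t(x))-t[1-\theta_\mu(\beta_t(x))].
\end{equation}

\begin{lem}\label{constant}
Let $J$ be a gap of $\rho_t$.
\begin{enumerate}[\quad$(1)$]
\item If $t>1$, then $\alpha_t(J)\subset D_\nu\cap(0,\infty)$, so $m_\nu\circ\alpha_t$ is constant on $J$. Moreover, $\beta_t$ and $\eta_t$ have the same sign at generic points of $J$.
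\item If $t=1$, then $m_\nu\circ\alpha_1$ is constant modulo $1$ on the generic points of $J$.
\end{enumerate}
\end{lem}

\begin{proof}
At a generic point of $J$, the arguments of $\alpha_t,\beta_t,\eta_t$ lie in $\{0,\pi\}$, and $\arg\alpha_t=t(\arg\eta_t-\arg\beta_t)$. If $t>1$, both sides must vanish. A zero or pole of $\alpha_t$ in $J$ would produce a change of sign, so there is none. Lemma \ref{regular} now gives (1).

Let $t=1$. The function $m_\nu\circ\alpha_1$ can jump only at a zero or a pole of $\alpha_1$. At a zero, $\eta_\nu$ is regular at $0$ with value $0$. So $\supp\nu$ is bounded, $m_\nu$ vanishes near $0$, and there is no jump. Likewise $m_\mu\circ\beta_1$ can jump only at a pole of $\beta_1$. Since $\alpha_1\beta_1=z\eta_1$ and all poles are simple, $\alpha_1$ and $\beta_1$ have no common pole in $J$. By \eqref{label}, every jump of $m_\nu\circ\alpha_1$ is therefore an integer.
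\end{proof}

\begin{lem}\label{separate}
Let $0<c<1$, and let $x<x'$ be points of $D_\mu$ such that $0<\eta_\mu(x)<1<\eta_\mu(x')<\infty$. If $\theta_\mu(x)>c$ and $\theta_\mu(x')>c$, then $m_\mu(x')-m_\mu(x)>c$.
\end{lem}

\begin{proof}
With respect to $\mu$, the functions $f(\xi)=x\xi/(1-x\xi)$ and $g(\xi)=1/(x'\xi-1)$ have means $p=\psi_\mu(x)>0$ and $p'=-1-\psi_\mu(x')>0$. We have $x\psi_\mu'(x)=\int f(1+f)\,d\mu$ and $\theta_\mu=\psi_\mu(1+\psi_\mu)/(x\psi_\mu')$. Hence $f$ has variance $p(1+p)(1/\theta_\mu(x)-1)$. In the same way, $g$ has variance $p'(1+p')(1/\theta_\mu(x')-1)$. The function
\[\varphi=f+g+1=\frac{(x'-x)\xi}{(1-x\xi)(x'\xi-1)}\]
has mean $M=p+p'+1$. Since $\sqrt{p(1+p)}<p+\frac12$, its standard deviation is less than $M\sqrt{1/c-1}$. Thus $\int\varphi^2\,d\mu<M^2/c$. As $\varphi$ is positive only on $(1/x',1/x)$, the Cauchy--Schwarz inequality gives $M^2\leq\mu((1/x',1/x))\int\varphi^2\,d\mu$.
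\end{proof}

We can now prove the first main result.

\begin{thm}\label{monoR}
Let $\nu,\mu\in\MR$ and $\rho_t=\nu\boxtimes\mu^{\boxtimes t}$.
\begin{enumerate}[\quad$(1)$]
\item Suppose that $1<s<t$, or that $s=1$ and $t\geq2$. Then there is an injection from the gaps of $\rho_t$ to the gaps of $\rho_s$ that does not decrease length. In particular, $n(\rho_t)\leq n(\rho_s)$.
\item For every $t>1$, we have $n(\rho_t)\leq n(\rho_1)+\min\{n(\mu),\lceil1/(t-1)\rceil\}-1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $1\leq s<t$. Let $J$ be a gap of $\rho_t$ with label $\ell$, and let $a\in[0,1]$ be the constant value of $m_\nu\circ\alpha_t$ on $J$. By Lemmas \ref{regular} and \ref{constant}, $\omega_{s,t}$ is regular, finite and positive on $J$, and maps $J$ into a component $J'$ of $D_{\rho_s}$. Since $x\omega_{s,t}'\geq\omega_{s,t}$, the interval $J'$ is at least as long as $J$. By \eqref{flow} and \eqref{label}, its label is
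\begin{equation}\label{convex}
\ell'=\frac st\,\ell+\Big(1-\frac st\Big)a.
\end{equation}
This lies in $(0,1)$, so $J'$ is a gap. If $s>1$, then $a$ is the constant value of $m_\nu\circ\alpha_s$ on $J'$. Hence $J'$ determines $a$, then $\ell$, and then $J$.

Now let $s=1$ and put $c=1-1/t$. By Lemma \ref{constant}(2), $J'$ determines $a$ modulo $1$. So $J'$ comes from at most two gaps of $\rho_t$, and we call it \emph{double} if it comes from two. These have $a=0$ and $a=1$, and their labels are $t\ell'$ and $t\ell'-(t-1)$. Both labels lie in $(0,1)$, so $c<\ell'<1-c$. This is impossible for $t\geq2$, and (1) follows.

Let $d$ be the number of double gaps, so that $n(\rho_t)\leq n(\rho_1)+d$. Let $x$ be a generic point of one of the two gaps that lead to a double gap with label $\ell'$. The equation $\ell'=a+m_\mu(\beta_t(x))-e(x)$ forces
\[e(x)=a,\qquad m_\mu(\beta_t(x))=\ell'.\]
Thus $\ell'$ is the label of a gap of $\mu$, and $d\leq n(\mu)-1$. Also $\beta_t(x)>0$, so $\eta_t(x)>0$ by Lemma \ref{constant}. Then \eqref{theta} gives $\theta_\mu(\beta_t(x))>c$.

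Take two double gaps with labels $\ell'<\ell''$. Apply Lemma \ref{separate} to a point $\beta_t(x)$ with $a=0$ for the first and to one with $a=1$ for the second. It gives $\ell''-\ell'>c$. All these labels lie in $(c,1-c)$, so $(d+1)c<1$. This means that $d<1/(t-1)$, and (2) follows.
\end{proof}

We turn to the bound \eqref{I3}. Given two points $x,x'$, write $\Delta f=f(x')-f(x)$.

\begin{lem}\label{signs}
Let $\eta=\eta_1$, $\alpha=\alpha_1$ and $\beta=\beta_1$. If $x,x'\in D_{\nu\boxtimes\mu}$ are generic and $\eta(x)\neq\eta(x')$, then
\[\sgn\Delta z+\sgn\Delta\eta=\sgn\Delta\alpha+\sgn\Delta\beta.\]
\end{lem}

\begin{proof}
All four differences are nonzero. From $\alpha\beta=z\eta$, $h_\nu\circ\alpha=\beta/z$ and $h_\mu\circ\beta=\alpha/z$ we get
\begin{equation}\label{twopoint}
\Delta z\,\Delta\eta=\Delta\alpha\,\Delta\beta-xx'\,\Delta(h_\nu\circ\alpha)\,\Delta(h_\mu\circ\beta).
\end{equation}
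This identity holds for any two generic points. Letting $x'\to x$ gives $\eta'=\alpha'\beta'(1-\lambda)$ at $x$, where $\lambda(x)=x^2h_\nu'(\alpha(x))h_\mu'(\beta(x))$. Each of $h_\nu,h_\mu$ is constant or a self-map of $\C^+$, so $\lambda\geq0$. Since $\eta',\alpha',\beta'>0$, we have $\lambda<1$. Now \eqref{julia} and \eqref{twopoint} yield
\begin{equation}\label{Q}
\left|1-\frac{\Delta z\,\Delta\eta}{\Delta\alpha\,\Delta\beta}\right|\leq\sqrt{\lambda(x)\lambda(x')}<1.
\end{equation}
So the product of the four signs is $1$. Up to exchanging $x$ and $x'$, the lemma can fail only if $\Delta\alpha,\Delta\beta>0$ and $\Delta z,\Delta\eta<0$. Suppose that this happens.

If $\alpha(x)$ and $\beta(x)$ are positive, then all four functions are positive at both points, and this contradicts $\alpha\beta=z\eta$. So by symmetry we may assume that $\alpha(x)<0$. Then $\eta(x')<\eta(x)<0$. Since $\eta_\nu$ increases on $(-\infty,0)$, we must have $\alpha(x')>0$, and hence $x'>0$. It follows that $\beta(x)<\beta(x')=x'\eta(x')/\alpha(x')<0$. Applying $\eta_\mu$ gives $\eta(x)<\eta(x')$, a contradiction.
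\end{proof}

\begin{thm}\label{boundR}
If $\mu_1,\dots,\mu_k\in\MR$ and each $n_j=n(\mu_j)$ is finite, then $n(\mu_1\boxtimes\cdots\boxtimes\mu_k)\leq N(n_1,\dots,n_k)$. In particular, $n(\mu_1\boxtimes\mu_2)\leq n_1n_2$.
\end{thm}

\begin{proof}
Let $\rho$ be the convolution. Convolving one factor at a time, we obtain admissible maps $\omega_j$ with $\eta_\rho=\eta_{\mu_j}\circ\omega_j$. Let $X\subset D_\rho$ be a finite set of points whose labels are distinct modulo $1$. After moving these points slightly, we may assume that they are generic at each of the $k-1$ stages and that $\eta_\rho$ is injective on $X$. Order $X$ by the values of $\psi_\rho$. We check the hypotheses of Lemma \ref{cyclic} on the circle $\R\cup\{\infty\}$, with $z$ the identity map.

The orientation of three real numbers $a,b,c$ is $\sgn(b-a)+\sgn(c-b)+\sgn(a-c)$. Hence Lemma \ref{signs}, applied at each stage, gives
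\begin{equation}\label{orient}
o(\eta_\rho)-o(z)=\sum_j\big(o(\eta_\rho)-o(\omega_j)\big)
\end{equation}
for every triple. Increasing triples have $o(\eta_\rho)=o(\psi_\rho)=1$, so (1) holds.

For $\omega_j$ we use $n_j$ arcs. They are the gaps of $\mu_j$ and one more arc, made of the set where $m_{\mu_j}=1$, the half-line $[-\infty,0]$, and the positive points where $m_{\mu_j}=0$. The function $\psi_{\mu_j}$ increases on each component of $D_{\mu_j}$. On the three pieces of the last arc it takes values in $(-\infty,-1)$, $[-1,0]$ and $(0,\infty)$, respectively. So it increases along every arc. Since $\psi_{\mu_j}\circ\omega_j=\psi_\rho$, we get (2).

Finally, \eqref{label} gives $m_\rho\equiv\sum_jm_{\mu_j}\circ\omega_j$ modulo $1$, and this implies (3). Therefore $|X|\leq N(n_1,\dots,n_k)$.
\end{proof}

To show that the bounds are attained we need a converse of \eqref{theta}. For additive convolution and $t=1$, this criterion is in \cite{BBH}.

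\begin{prop}\label{criterion}
Let $x_1\in D_\nu$ and $x_2\in D_\mu$ satisfy $\eta_\nu(x_1)=\eta_\mu(x_2)=w\in(0,\infty)$ and $\theta_\nu(x_1)>t[1-\theta_\mu(x_2)]$. Then $x=x_1(x_2/w)^t$ is a generic point of $D_{\rho_t}$, with $\alpha_t(x)=x_1$ and $\beta_t(x)=x_2$.
\end{prop}

\begin{proof}
Let $A(\zeta)$ and $B(\zeta)$ be the local inverses of $\eta_\nu$ and $\eta_\mu$ that send $w$ to $x_1$ and $x_2$. Put $Z=A(B/\zeta)^t$ and $C=\zeta(B/\zeta)^t$. By hypothesis $Z'(w)>0$. Fix $\zeta\in\C^+$ near $w$, so that $A,B,Z\in\C^+$. Since $\arg A\leq\arg\zeta$, we have $\arg C\geq\arg Z>0$. Theorem \ref{known}(3) then gives $\eta_\sigma(C)=\zeta$, where $\sigma=\mu^{\boxtimes t}$. Thus $C=Zh_\nu(A)$ and $A=Zh_\sigma(C)$, and $A$ is a fixed point of
\[T(a)=Zh_\sigma(Zh_\nu(a)).\]
By \eqref{logrel} for $\nu\boxtimes\sigma$, so is $\alpha_t(Z)$.

If $h_\sigma$ is constant, then $A=\alpha_t(Z)$. Otherwise, $0<\arg h_\sigma(a)<\pi-\arg a$ and $0\leq\arg h_\nu(a)<\pi-\arg a$ on $\C^+$. Then $T$ maps the sector $\{\arg Z<\arg a<\pi\}$ into itself, and both fixed points lie in this sector. The map $T$ is not the identity, because it is continuous at $-1$ and $T(-1)\in\C^+$. So again $A=\alpha_t(Z)$, by Schwarz's lemma.

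It follows that $\eta_t(Z(\zeta))=\zeta$, and \eqref{logrel} gives $\beta_t(Z(\zeta))=B(\zeta)$. Hence $\eta_t$ is regular at $x=Z(w)$ with value $w\neq1$.
\end{proof}

The examples below add atoms of small mass. They are suggested by the fact that one spike can produce several outliers in a random matrix model \cite{BBCF}.

\begin{thm}\label{sharpR}
\begin{enumerate}[\quad$(1)$]
\item For all $n_1,\dots,n_k$, there are finitely supported measures for which equality holds in Theorem \ref{boundR}.
\item For all $t>1$ and $q\geq1$, there is a measure $\mu$ with $q$ points in its support such that $n(\mu^{\boxtimes t})=q+\min\{q,\lceil1/(t-1)\rceil\}-1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Assume that $n_1$ is the largest, and let $\mu_1$ be uniform on $n_1$ positive points. Put $M=\sum_{j\geq2}(n_j-1)$. Split $\{2,\dots,M+1\}$ into sets $S_2,\dots,S_k$ with $|S_j|=n_j-1$, and let
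\[\mu_j=(1-|S_j|\varepsilon)\delta_1+\varepsilon\sum_{\xi\in S_j}\delta_\xi.\]
Fix integers $0\leq i<n_1$ and $0\leq l\leq M$, and put $w=1/(l+\frac32)$. The function $\psi_{\mu_1}$ takes every positive value on each positive component of $D_{\mu_1}$ with label less than $1$. So there is a point $x_1$ with $\eta_{\mu_1}(x_1)=w$ and $m_{\mu_1}(x_1)=i/n_1$.

For $j\geq2$, the function $\eta_{\mu_j}$ tends to the identity near $w$ as $\varepsilon\to0$. So there are points $x_j\to w$ with $\eta_{\mu_j}(x_j)=w$ and $\theta_{\mu_j}(x_j)\to1$. Their labels add up to $(M-l)\varepsilon$. For small $\varepsilon$, \eqref{theta} lets us apply Proposition \ref{criterion} $k-1$ times with $t=1$. By \eqref{label}, the convolution has the label $i/n_1+(M-l)\varepsilon$. These $n_1(M+1)$ labels are distinct modulo $1$.

(2) Put $r=\min\{q,\lceil1/(t-1)\rceil\}$ and $c=1-1/t$, so that $1/r>c$. Proposition \ref{criterion} with $\nu=\delta_1$ shows that, for any $\mu$, a point $x$ with $\theta_\mu(x)>c$ produces a label of $\mu^{\boxtimes t}$. This label is $tm_\mu(x)$ if $\eta_\mu(x)<1$, and $tm_\mu(x)-(t-1)$ if $\eta_\mu(x)>1$.

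Let $\mu_0$ be uniform on $\{1,\dots,r\}$. As $x$ tends to a point $1/i$, we have $\theta_{\mu_0}(x)\to1/r$ and $\eta_{\mu_0}(x)\to1$, with $\eta_{\mu_0}<1$ on the left and $\eta_{\mu_0}>1$ on the right. Fix a point on each side of each $1/i$ at which $\theta_{\mu_0}>c$. Fix also $q-r$ further atoms slightly larger than $r$, and $q-r+1$ points near $1/r$ on its left that interlace with their reciprocals. Let $\mu$ give mass $\varepsilon$ to each new atom and be proportional to $\mu_0$ elsewhere.

For small $\varepsilon$, the inequalities persist at all the chosen points. The interlacing points produce the labels $tl\varepsilon$, $0\leq l\leq q-r$. The points lying between $1/r$ and $1$ produce labels that tend to $tj/r$ and $tj/r-(t-1)$, $1\leq j<r$. Since $0<t-1<t/r$, these $2r-2$ limits are distinct and lie in $(0,1)$. Hence $n(\mu^{\boxtimes t})\geq q+r-1$, and Theorem \ref{monoR}(2) gives equality.
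\end{proof}

\begin{remark}\label{levy}
Since $\nu$ is arbitrary, $n(\mu_1^{\boxtimes t_1}\boxtimes\cdots\boxtimes\mu_k^{\boxtimes t_k})$ is non-increasing in each $t_j>1$. If $(\mu_t)_{t\geq0}$ is the semigroup of a $\boxtimes$-infinitely divisible measure, then $\mu_t=\mu_\varepsilon^{\boxtimes t/\varepsilon}$ for $0<\varepsilon<t$. So $n(\nu\boxtimes\mu_t)$ is non-increasing on the whole range $t>0$.
\end{remark}

\begin{remark}
Theorems \ref{monoR}(2) and \ref{boundR} together bound $n(\nu\boxtimes\mu^{\boxtimes t})$ in terms of $n(\nu)$, $n(\mu)$ and $t$. Each of the two inequalities is sharp. We do not claim that their combination is sharp for every $t\in(1,2)$ when $n(\nu)>1$.
\end{remark}

\section{Support of the measure $\nu\boxtimes\mu^{\boxtimes t}$ on $\T$}

For $\mu\in\MT$, let $D_\mu=\{x\in\T:\bar x\notin\supp\mu\}$. The real part of $(1+\eta_\mu)/(1-\eta_\mu)$ is the Poisson integral of the reflection of $\mu$. So again $x\in D_\mu$ if and only if $\eta_\mu$ is regular at $x$ and $\eta_\mu(x)\neq1$. The \emph{gaps} of $\mu$ are now all the components of $D_\mu$, measured by arc length. If $\mu$ has a gap, then it has $n(\mu)$ gaps.

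For $e^{i\phi}\in D_\mu$, put
\[\ell_\mu(\phi)=\frac\phi{2\pi}+v_\mu(e^{i\phi}).\]
Then $\ell_\mu(\phi+2\pi)=\ell_\mu(\phi)+1$. Since $\operatorname{Arg}(1-e^{iy})=(y-\pi)/2$ for $0<y<2\pi$, we have
\[\ell_\mu(\phi')-\ell_\mu(\phi)=\mu(\{e^{-iy}:\phi<y<\phi'\}),\qquad\phi<\phi'<\phi+2\pi.\]
Hence $\ell_\mu$ is locally constant, and its value modulo $1$ determines the gap.

Fix $\nu,\mu\in\MT$, and write $\rho_t=\nu\boxtimes\mu^{\boxtimes t}$ and $\eta_t=\eta_{\rho_t}$ for $t\in P_\mu$. We obtain the subordination functions by the fixed point method of \cite{BB07}.

\begin{prop}\label{subT}
For $t\in P_\mu$ and $z\in\D$, the system
\begin{equation}\label{system}
\alpha=zh_\mu(\beta)^t,\qquad\beta=zh_\mu(\beta)^{t-1}h_\nu(\alpha)
\end{equation}
has a unique solution $(\alpha_t(z),\beta_t(z))\in\D^2$. It is analytic in $z$, and $\eta_t=\eta_\nu\circ\alpha_t=\eta_\mu\circ\beta_t$. If $s<t$ and $s\in P_\mu$, then \eqref{flow} holds with $\omega_{s,t}(z)=zh_\mu(\beta_t(z))^{t-s}$.
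\end{prop}

\begin{proof}
Eliminating $\alpha$ exhibits $\beta$ as a fixed point of an analytic map from $\D$ into the closed disc of radius $|z|$. By Rouch\'e's theorem the fixed point exists and is unique. It is analytic in $z$ and depends continuously on the data. The system gives $\eta_\nu(\alpha)=\eta_\mu(\beta)=:w$.

If both first moments are nonzero and $z$ is small, then $z=\alpha h_\mu(\beta)^{-t}=w\Sigma_\nu(w)\Sigma_{\mu^{\boxtimes t}}(w)$, so $w=\eta_t(z)$. Otherwise, replace each measure $\sigma\in\{\nu,\mu\}$ with first moment zero by $(1-\varepsilon)\sigma+\varepsilon\delta_1$ and let $\varepsilon\to0$. If this is needed for $\mu$, then $t$ is an integer.

Finally, $(\alpha_t(z),\beta_t(z))$ solves the system for $s$ at the point $\omega_{s,t}(z)$. So \eqref{flow} follows from uniqueness.
\end{proof}

\begin{lem}\label{pairT}
Each gap $J$ of $\rho_t$ is mapped by $\alpha_t$ into a gap $I$ of $\nu$, and by $\beta_t$ into a gap $I'$ of $\mu$. The pair $(I,I')$ determines $J$.
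\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{regular}. In particular, none of $\alpha_t,\beta_t,\eta_t$ vanishes identically. Taking logarithmic derivatives in \eqref{system} gives
\[1/z=\alpha_t'/\alpha_t+t(\beta_t'/\beta_t-\eta_t'/\eta_t).\]
As in Proposition \ref{subR}, this implies \eqref{pot}, since both sides vanish at $0$.

Choose continuous real functions $\phi_2,\phi_3$ of $b\in I'$ such that $b=e^{i\phi_2}$, $\eta_\mu(b)=e^{i\phi_3}$ and $h_\mu(b)^t=e^{it(\phi_3-\phi_2)}$. As $\eta_\mu\neq1$ on $I'$, the function $\ell_\mu(\phi_2)-\ell_{\delta_1}(\phi_3)$ is a constant $c(I')$. For $e^{i\phi}\in J$, take $b=\beta_t(e^{i\phi})$ and $\phi_1=\phi+t(\phi_3-\phi_2)$. Then $\alpha_t(e^{i\phi})=e^{i\phi_1}$, and \eqref{pot} reads
\[\ell_{\rho_t}(\phi)=\ell_\nu(\phi_1)+t\,c(I').\]
Modulo $1$, the right side depends only on $I$ and $I'$.
\end{proof}

\begin{thm}\label{mainT}
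\begin{enumerate}[\quad$(1)$]
\item Let $\nu,\mu\in\MT$, and let $s<t$ belong to $P_\mu$. Then there is an injection from the gaps of $\rho_t$ to the gaps of $\rho_s$ that does not decrease length. In particular, $n(\rho_t)\leq n(\rho_s)\leq n(\nu)n(\mu)$.
\item If $\mu_1,\dots,\mu_k\in\MT$ and each $n_j=n(\mu_j)$ is finite, then $n(\mu_1\boxtimes\cdots\boxtimes\mu_k)\leq N(n_1,\dots,n_k)$. If one factor has full support, then so has the convolution.
\item The bound in $(2)$ is attained for all $n_1,\dots,n_k$. The bound $n(\rho_t)\leq n(\nu)n(\mu)$ is attained for every $t\geq1$ and all finite values of $n(\nu)$ and $n(\mu)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma \ref{regular}, $\omega_{s,t}$ maps each gap $J$ of $\rho_t$ into a gap $J'$ of $\rho_s$. By \eqref{flow}, $J$ and $J'$ have the same pair $(I,I')$. So $J'$ determines $J$ by Lemma \ref{pairT}. Since $|\omega_{s,t}(z)|\leq|z|$, we have $|\omega_{s,t}'|\geq1$ on $J$, and $J'$ is at least as long as $J$. Counting the pairs $(I,I')$ gives the last inequality.

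(2) The statement on full support follows from Lemma \ref{pairT}, so we may assume that $\mu_j$ has $n_j$ gaps. First consider two factors, with the notation of Lemma \ref{signs}. Let $x,x'\in D_{\nu\boxtimes\mu}$ satisfy $\eta(x)\neq\eta(x')$. The identity \eqref{twopoint} holds as before. A self-map $f$ of $\D$ satisfies $xf'(x)/f(x)=|f'(x)|$ at a regular point. Together with $\alpha\beta=z\eta$, this shows that $\lambda\geq0$ and $\eta'/(\alpha'\beta')>0$. So $\lambda<1$, and \eqref{Q} holds.

Let $y_z,y_\eta,y_\alpha,y_\beta\in(0,2\pi)$ be the counterclockwise angles from the value at $x$ to the value at $x'$ of the four functions. The number $Y=y_z+y_\eta-y_\alpha-y_\beta$ lies in $\{0,\pm2\pi\}$. The quotient in \eqref{Q} is a positive multiple of $e^{iY/2}$, so $Y=0$. The three angles around a triple of orientation $o$ add up to $(3-o)\pi$. Hence $o(z)+o(\eta)=o(\alpha)+o(\beta)$.

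For the convolution $\rho$ of $k$ factors, this gives \eqref{orient} by induction. Let $X$ contain one point from each of finitely many gaps of $\rho$, chosen so that $\eta_\rho$ is injective on $X$. Order $X$ by $\arg\eta_\rho\in(0,2\pi)$, and take the gaps of $\mu_j$ as the arcs for $\omega_j$. Hypothesis (1) of Lemma \ref{cyclic} is \eqref{orient}. Hypothesis (2) holds because $\arg\eta_{\mu_j}\in(0,2\pi)$ increases along each gap. Hypothesis (3) follows from Lemma \ref{pairT} by induction. This proves the bound.

(3) Put $\theta_\mu=1/|\eta_\mu'|$ on $D_\mu$. Suppose that $x_1\in D_\nu$ and $x_2\in D_\mu$ satisfy $\eta_\nu(x_1)=\eta_\mu(x_2)=w$ and $\theta_\nu(x_1)>t[1-\theta_\mu(x_2)]$. Let $A,B$ be the local inverses of $\eta_\nu,\eta_\mu$ at these points, and put $Z=Ah_\mu(B)^{-t}$. This function is unimodular on $\T$ near $w$, and
\[wZ'(w)/Z(w)=\theta_\nu(x_1)-t[1-\theta_\mu(x_2)]>0.\]
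So for $\zeta\in\D$ near $w$ we have $Z(\zeta)\in\D$, and $(A,B)$ solves \eqref{system} at this point. By uniqueness, $x=Z(w)$ lies in $D_{\rho_t}$, with $\alpha_t(x)=x_1$ and $\beta_t(x)=x_2$, and \eqref{theta} holds.

Let $\mu_1$ be uniform on the $n_1$th roots of unity. Then $\eta_{\mu_1}(z)=z^{n_1}$ takes every value $w\in\T\setminus\{1\}$ in each of its $n_1$ gaps. For $j\geq2$, choose a smooth function $f_j\geq0$ on $\T$ whose support is a union of $n_j$ disjoint closed arcs. One arc, centered at $1$, is common to all $j$, and the remaining arcs are pairwise disjoint. Let $u_j$ be the Herglotz integral of $f_j$, which is continuous on $\overline\D$ with $\Re u_j=f_j$ on $\T$. Define $\mu_j\in\MT^\times$ by $\eta_{\mu_j}(z)=ze^{-\varepsilon u_j(z)}$. For small $\varepsilon$ we have $D_{\mu_j}=\T\setminus\supp f_j$, so $n(\mu_j)=n_j$.

The set $\bigcap_{j\geq2}D_{\mu_j}$ has $1+\sum_{j\geq2}(n_j-1)$ components, and they lie in distinct tuples of gaps. Fix a point $w$ in one of them. As $\varepsilon\to0$, there are points $x_j\to w$ with $\eta_{\mu_j}(x_j)=w$ and $\theta_{\mu_j}(x_j)\to1$. We apply the criterion above $k-1$ times, starting from any gap of $\mu_1$. This produces $n_1(1+\sum_{j\geq2}(n_j-1))$ distinct tuples of gaps, and hence as many gaps of the convolution. For $k=2$ the same argument applies to $\mu_1\boxtimes\mu_2^{\boxtimes t}$ with any fixed $t\geq1$.
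\end{proof}

\begin{remark}
Let $(\mu_t)_{t\geq0}$ be a semigroup on $\T$ with $\Sigma_{\mu_t}=e^{tu}$, where $u$ is analytic on $\D$ and $\Re u\geq0$. Then $h_{\mu_\varepsilon}=\exp(-\varepsilon u\circ\eta_{\mu_\varepsilon})$ has no zeros. As in Remark \ref{levy}, $n(\nu\boxtimes\mu_t)$ is non-increasing for $t>0$, whatever $\nu$ is.
\end{remark}

\section{Support of the measure $\nu\boxplus\mu^{\boxplus t}$ on $\R$}

For a probability measure $\mu$ on $\R$, put $G_\mu(z)=\int(z-\xi)^{-1}\,d\mu(\xi)$ and $F_\mu=1/G_\mu$. In this section $h_\mu(z)=F_\mu(z)-z$. Then $\Im h_\mu\geq0$ on $\C^+$, and $F_\mu(z)/z\to1$ as $z\to\infty$ nontangentially. By \cite{Bi98,BB05,BB07}, there are maps $\alpha,\gamma,\omega_t$, each equal to $F_\sigma$ for some probability measure $\sigma$, such that
\begin{gather*}
F_{\nu\boxplus\mu}=F_\nu\circ\alpha=F_\mu\circ\gamma=\alpha+\gamma-z,\\
F_{\mu^{\boxplus t}}=F_\mu\circ\omega_t,\qquad t\omega_t=z+(t-1)F_{\mu^{\boxplus t}}.
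\end{gather*}

\begin{thm}\label{additive}
Theorems \ref{monoR}, \ref{boundR} and \ref{sharpR} hold for arbitrary probability measures on $\R$, with $\boxplus$ in place of $\boxtimes$. Here the gaps are the bounded components of the complement of the support, with their Euclidean lengths.
\end{thm}

\begin{proof}
We supply the additive version of each ingredient of Section 3. Put $D_\mu=\R\setminus\supp\mu$. This is the set of real points at which $F_\mu$ is regular and nonzero. On it let $m_\mu(x)=\mu((x,\infty))$, and let $\theta_\mu=1/F_\mu'\in(0,1]$ where $F_\mu$ is finite. Write $\rho_t=\nu\boxplus\mu^{\boxplus t}$ and $F_t=F_{\rho_t}$.

\emph{Subordination.} The relations above give maps $\alpha_t,\beta_t$ with
\begin{equation}\label{addrel}
F_t=F_\nu\circ\alpha_t=F_\mu\circ\beta_t,\qquad z=\alpha_t+t(\beta_t-F_t).
\end{equation}
For $z\in\C^+$, any solution $(\alpha,\beta)\in\C^+\times\C^+$ of $F_\nu(\alpha)=F_\mu(\beta)$ and $\alpha=z+th_\mu(\beta)$ yields a fixed point $\beta$ of
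\[b\mapsto z+(t-1)h_\mu(b)+h_\nu(z+th_\mu(b)).\]
This self-map of $\C^+$ has imaginary part at least $\Im z$, so it is not the identity, and the solution is unique. Uniqueness gives \eqref{flow}, with $F$ in place of $\eta$, for $\omega_{s,t}=\frac stz+(1-\frac st)\alpha_t$. This map has derivative at least $1$ at regular points where it is finite.

\emph{Labels.} Let $v_\mu(z)=\frac1\pi\int\arg(z-\xi)\,d\mu(\xi)$, whose boundary value on $D_\mu$ is $m_\mu$. Differentiate the last equation in \eqref{addrel} and multiply by $1/F_t$. We find that
\[v_{\rho_t}-v_\nu\circ\alpha_t-t(v_\mu\circ\beta_t-v_{\delta_0}\circ F_t)\]
is constant. The constant is $0$, because each of the four functions tends to $\frac12$ as $z\to i\infty$. Call a point generic if $F_t,\alpha_t,\beta_t$ have no pole there. At such points we obtain \eqref{label}, with $e(x)=1$ exactly when $F_t(x)<0$. Differentiating \eqref{addrel} gives \eqref{theta}.

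\emph{Poles.} Suppose that $\alpha_t$ has a pole at $x\in D_{\rho_t}$. As $z\to x$ vertically, $\alpha_t\to\infty$ nontangentially, so $F_t/\alpha_t\to1$. By \eqref{addrel}, $\beta_t/F_t\to1-1/t$. If $t>1$, then $\beta_t$ also has a pole, which forces $\beta_t/F_t\to1$, a contradiction. If $t=1$, then $F_\nu$ is regular at $\infty$, so $\supp\nu$ is bounded and $m_\nu\circ\alpha_1$ jumps from $0$ to $1$. This replaces Lemma \ref{constant}.

\emph{Separation.} Let $x'<x$ be points of $D_\mu$ with $G_\mu(x')<0<G_\mu(x)$, and suppose that $\theta_\mu>c$ at both. The function $\varphi(\xi)=(x-\xi)^{-1}+(\xi-x')^{-1}$ has mean $M=G_\mu(x)-G_\mu(x')$ and is positive only on $(x',x)$. Since $\theta_\mu=G_\mu^2/|G_\mu'|$, the triangle inequality shows that its $L^2(\mu)$ norm is less than $M/\sqrt c$. Hence $\mu((x',x))>c$. This replaces Lemma \ref{separate}, and the proof of Theorem \ref{monoR} now applies.

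\emph{Orientation.} For $t=1$, \eqref{addrel} gives
\[\Delta z\,\Delta F_1=\Delta\alpha_1\,\Delta\beta_1-\Delta(h_\nu\circ\alpha_1)\,\Delta(h_\mu\circ\beta_1).\]
As in Lemma \ref{signs}, the product of the signs of $\Delta z,\Delta F_1,\Delta\alpha_1,\Delta\beta_1$ is $1$. The remaining sign pattern is excluded by $\Delta z+\Delta F_1=\Delta\alpha_1+\Delta\beta_1$. The proof of Theorem \ref{boundR} then applies with $-G$ in place of $\psi$. The extra arc consists of $\infty$ and the unbounded components of $D_{\mu_j}$, and $-G_{\mu_j}$ increases along it.

\emph{Sharpness.} Proposition \ref{criterion} holds for any real $w\neq0$, with $x=x_1+t(x_2-w)$. Indeed, $Z=A+t(B-\zeta)$ has positive derivative at $w$, and the uniqueness proved above applies. In the proof of Theorem \ref{sharpR}, replace $\delta_1$ by $\delta_0$ in the measures $\mu_j$, $j\geq2$, and in the choice of $\nu$. In (1) take $w=l+\frac32$. In (2) use the same $\mu$ and the reciprocals of the chosen points, noting that $F_{\mu_0}$ changes sign and $\theta_{\mu_0}\to1/r$ at each atom. The resulting labels are the same as before.
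\end{proof}

\end{document}
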